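\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{On faces of permutation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which polytopes occur as faces of convex hulls of groups of permutation matrices. Up to dimension five, these are precisely the convex hulls of the $0/1$-points of affine lattices. The bound five is optimal. We also finish the classification of $4$-dimensional faces begun by Baumeister, Haase, Nill and Paffenholz, extend their classification of permutation polytopes to dimension five, and settle their conjectures on free sums, wedges and embeddings.
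\end{abstract}

\maketitle

\section*{Introduction}

The faces of the Birkhoff polytope $B_n$, the convex hull of all $n\times n$ permutation matrices, are well understood. They are the perfect matching polytopes of bipartite graphs \cite{BG77}, every $d$-dimensional combinatorial type among them occurs in $B_{2d}$ \cite{BS96}, and these types have been enumerated for $d\le 8$ \cite{Paf13}. Much less is known about the faces of the \emph{permutation polytope} $P(G)=\conv(G)$ of an arbitrary subgroup $G\le S_n$.

Guralnick and Perkinson \cite{GP06} determined the dimension and the edges of $P(G)$. Baumeister, Haase, Nill and Paffenholz \cite{BHNP09} classified the permutation polytopes of dimension $\le4$ and the faces of dimension $\le3$. In dimension four they realized $19$ types of faces and left two undecided. They had no general method for constructing or excluding a face.

Several of their problems have since been solved. Baumeister and Gr\"uninger \cite{BG13} treat equivalence of groups, Friese and Ladisch \cite{FL14} affine symmetries, Haase \cite{Haa15} faces given by subgroups, and Baumeister and Ladisch \cite{BL16} the uniqueness of the group behind $B_n$. Recently, Higashitani, Padrol and Sanyal \cite{HPS26} related the product theorem of \cite{BHNP09} to Minkowski sums. To our knowledge, the two classifications have not been advanced.

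\subsection*{Main results}
The following statement combines Theorems \ref{abelian}, \ref{five} and~\ref{six}.

\begin{theorem*}
For a polytope $P$ of dimension $\le5$ the following are equivalent.
\begin{enumerate}
\item $P$ is affinely equivalent to a face of a permutation polytope.
\item $P$ is affinely equivalent to a face of $P(G)$ for an abelian group $G$.
\item $P$ is affinely equivalent to $\conv(\Lambda\cap\{0,1\}^N)$ for some $N$ and some affine lattice $\Lambda\subseteq\Z^N$.
\end{enumerate}
Conditions {\rm(2)} and {\rm(3)} are equivalent in all dimensions. In every dimension $d\ge6$, some polytope satisfying {\rm(1)} is not even combinatorially equivalent to one satisfying {\rm(2)}.
\end{theorem*}

In Section~\ref{sec:notation} we introduce saturated polytopes. This notion turns (3) into a finite test.

Section~\ref{sec:faces} contains results valid in all dimensions. Theorem~\ref{sections} shows that every lattice section of a permutation group spans a face of another permutation polytope. We then characterize the faces for abelian groups and the centrally symmetric faces for all groups. This proves the free sum conjecture of \cite{BHNP09}. Of their wedge conjecture, one direction is true and the other is false.

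In Section~\ref{sec:classification} we prove the criterion in dimension $\le5$ and its optimality. Theorem~\ref{four} excludes the two undecided $4$-polytopes, so there are exactly $19$ types of $4$-faces. Theorem~\ref{groups} lists the $17$ classes of groups whose polytope has dimension five.

It was conjectured in \cite{BHNP09} that every $d$-dimensional permutation polytope is combinatorially equivalent to one coming from a subgroup of $S_{2d}$. In Section~\ref{sec:embedding} we disprove this and find the correct asymptotic bound for abelian groups. Section~\ref{sec:questions} says what remains open.

\subsubsection*{Remark} Statement numbers in \cite{BHNP09} refer to the arXiv version. The count of $19$ types relies on the computer enumeration given there. The proofs below use no further computation.

\section{Permutation polytopes and saturated $0/1$-polytopes}\label{sec:notation}

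\subsection{Permutation polytopes}
We follow \cite{Zie95} for polytopes, except that faces are non-empty. We identify $g\in S_n$ with the matrix having ones in the positions $(g(j),j)$, and write $e$ for the identity. Left and right multiplications by elements of $G$ are affine automorphisms of $P(G)$. The vertex set of a face $F$ of $P(G)$ is $G\cap\aff F$.

We call a polytope \emph{realizable} if it is affinely equivalent to a face of a permutation polytope. We call it \emph{combinatorially realizable} if it is combinatorially equivalent to such a face. Faces and products of realizable polytopes are realizable.

Let $X(G)$ be the set of irreducible constituents of the permutation character of $G\le S_n$, including the trivial one. Two permutation groups are \emph{effectively equivalent} if some isomorphism between them matches these sets. Their polytopes are then affinely equivalent \cite[Section~2]{BHNP09}. An abelian group induces a regular group on each orbit, so in this case $X(G)$ is a union of subgroups of the character group.

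A \emph{subelement} of $g$ is a product of some of the disjoint cycles of $g$. We use two known results.

\begin{theorem}[{\cite[Theorems 3.2 and 3.5]{GP06}}]\label{GP}
We have $1+\dim P(G)=\sum_{\chi\in X(G)}\chi(1)^2$. The vertices of the smallest face containing $e$ and $g\in G$ are the subelements of $g$ that lie in $G$. This face is centrally symmetric about $(e+g)/2$.
\end{theorem}

In particular, quadrilateral faces are parallelograms.

\begin{theorem}[{\cite[Theorem 3.5]{BHNP09}}]\label{product}
If $P(G)$ is combinatorially a product $P_1\times P_2$, then $G=H_1\times H_2$, where $H_1$ and $H_2$ have disjoint supports and $P(H_i)$ is combinatorially equivalent to $P_i$.
\end{theorem}

\subsection{Saturated polytopes}
By a \emph{$0/1$-polytope} we mean any polytope affinely equivalent to the convex hull of a set of $0/1$-vectors. An \emph{affine lattice} is a coset of a subgroup of $\Z^N$. The linear part of an affine function $f$ is denoted by $\vec f$.

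\begin{definition}
Let $P$ be a $0/1$-polytope.
\begin{itemize}
\item A \emph{Boolean function} on $P$ is an affine function $\aff P\to\R$ with values in $\{0,1\}$ at all vertices.
\item The \emph{saturation} $\sat P$ consists of those integral affine combinations of vertices at which every Boolean function has value $0$ or $1$.
\item $P$ is \emph{saturated} if every point of $\sat P$ is a vertex.
\end{itemize}
\end{definition}

Boolean functions separate the points of $\aff P$. If $\dim P=d$, a Boolean function is determined by its values at $d+1$ affinely independent vertices, and a point of $\sat P$ by the values of $d$ suitable Boolean functions. So saturation is decided by testing $2^d$ points.

If $F$ is a face of $P(G)$, the matrix entries are Boolean functions on $F$. Hence every point of $\sat F$ is a permutation matrix. The issue is whether it lies in $G$. The basic tool is the following form of the argument of Guralnick and Perkinson.

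\begin{lemma}\label{flip}
Let $a,b,c$ be vertices of a face $F$ of $P(G)$.
\begin{enumerate}
\item If all entries of $a-b+c$ are $0$ or $1$, then $a-b+c$ is a vertex of $F$.
\item If $b$ is not in the smallest face containing $a$ and $c$, then there is a Boolean function $f$ on $F$ with $f(a)=f(c)=0$ and $f(b)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u=b^{-1}a$ and $w=b^{-1}c$. The diagonal of $u-e+w$ is non-negative, so $u$ and $w$ have disjoint supports. Thus $uw=u-e+w$, and $a-b+c=ab^{-1}c$ lies in $G\cap\aff F$.

(2) If no matrix entry $f$ and no complement $1-f$ of an entry has these values, then (1) applies. So $a+c=b+x$ with $x\in F$, and $b$ lies in every face containing $a$ and $c$.
\end{proof}

\section{Faces in arbitrary dimension}\label{sec:faces}

\subsection{Lattice sections}
Every face of $P(G)$ is spanned by the elements of $G$ in some affine lattice. The converse holds if we may change the group.

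\begin{theorem}\label{sections}
Let $G\le S_n$, and let $\Lambda\subseteq\Mat_n(\Z)$ be an affine lattice meeting $G$. Then $\conv(G\cap\Lambda)$ is realizable.
\end{theorem}

\begin{proof}
We may assume $e\in\Lambda$. The group $\Mat_n(\Z)/(\Lambda-e)$ is residually finite. So there is a homomorphism $\pi$ from $\Mat_n(\Z)$ to a finite abelian group $A$ such that, for $g\in G$, we have $\pi(g-e)=0$ exactly if $g\in\Lambda$. With $E_{ij}$ the matrix units, put $\epsilon_{ij}=\pi(E_{ij}-E_{jj})$. Then $\sum_j\epsilon_{g(j),j}=\pi(g-e)$.

Let $\widetilde G$ be the group of all permutations of $\{1,\dots,n\}\times A$ of the form
\[
(j,\alpha)\mapsto(g(j),\alpha+\alpha_j),\qquad g\in G,\quad \alpha_1+\dots+\alpha_n=0.
\]
Consider the face of $P(\widetilde G)$ on which the entry in position $((i,\beta),(j,\alpha))$ vanishes whenever $\beta-\alpha\ne\epsilon_{ij}$. Its vertices are the elements with $\alpha_j=\epsilon_{g(j),j}$ for all $j$. There is one such element for each $g\in G\cap\Lambda$, and there are no others. Its entry in a position with $\beta-\alpha=\epsilon_{ij}$ is $g_{ij}$. So the face is the image of $\conv(G\cap\Lambda)$ under an injective linear map.
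\end{proof}

\subsection{Abelian groups}
The construction in the next proof extends the use of disjoint $3$-cycles in \cite[Theorem 3.10]{BHNP09}.

\begin{theorem}\label{abelian}
For a polytope $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is a saturated $0/1$-polytope.
\item $P$ is affinely equivalent to $\conv(\Lambda\cap\{0,1\}^N)$ for some affine lattice $\Lambda\subseteq\Z^N$.
\item $P$ is affinely equivalent to a face of $P(G)$ with $G$ abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Take all Boolean functions as coordinates, and let $\Lambda$ consist of the integral affine combinations of the vertices.

(2)$\Rightarrow$(3). After reflecting coordinates we have $0\in\Lambda$. Choose $m\ge2$ such that $\Lambda+m\Z^N$ contains the same $0/1$-vectors as $\Lambda$. Let $z_1,\dots,z_N$ be disjoint $m$-cycles and $G=\{z_1^{x_1}\cdots z_N^{x_N}:x\in\Lambda\}$. Consider the face of $P(G)$ on which an entry vanishes whenever it vanishes in both $e$ and $z_1\cdots z_N$. Its vertices are the matrices $e+\sum_i x_i(z_i-e)$ with $x\in\Lambda\cap\{0,1\}^N$.

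(3)$\Rightarrow$(1). Let $F$ be a face of $P(G)$ and let $x=\sum\lambda_vv\in\sat F$, with $\lambda_v\in\Z$ and $\sum\lambda_v=1$. Put $g=\prod v^{\lambda_v}\in G$. Fix an orbit $O$. The group induced on $O$ is regular, so the matrices of distinct elements $\gamma$ of this group have no non-zero position in common. Therefore $\mu_\gamma=\sum_{v|_O=\gamma}\lambda_v$ is an entry of $x$. So one $\mu_\gamma$ is $1$ and the others are $0$, which gives $x|_O=g|_O$. Hence $x=g$ is a vertex of $F$.
\end{proof}

A similar argument works for any group, provided that the face has few Boolean functions with disjoint supports.

\begin{prop}\label{cycles}
Let $F$ be a face of $P(G)$. Let $r_1,\dots,r_k$ be Boolean functions on $F$ with sum $1$, and let $R$ be their linear span. Suppose there are no Boolean functions $f_1,f_2,f_3\notin R$ with $f_1+f_2+f_3\le1$ on $F$. Then $F$ is saturated.
\end{prop}

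\begin{proof}
Consider the bipartite graph whose nodes are the rows and the columns, and whose edges are the positions at which the entry, as a function on $F$, is not in $R$. The entries of a row or column add up to $1\in R$, so no node has degree one. By hypothesis no node has degree three or more. Thus the edges form disjoint cycles $C_1,\dots,C_m$.

Split $C_s$ into two matchings $M_s^+$ and $M_s^-$. We view them both as $0/1$-matrices and as bijections from the columns of $C_s$ to its rows. Put $D_s=M_s^+-M_s^-$. Let $z_s\in S_n$ act as $(M_s^-)^{-1}M_s^+$ on the columns of $C_s$ and fix all others. The $D_s$ are linearly independent and the $z_s$ commute, so there is a homomorphism
\[
\theta\colon\bigoplus\nolimits_s\Z D_s\to S_n,\qquad D_s\mapsto z_s.
\]

Let $a,b\in\aff F$ be permutation matrices with $r_i(a)=r_i(b)$ for all $i$. Then $a-b$ is supported on the cycles and has zero row and column sums. So $a-b=\sum\delta_sD_s$ with $\delta_s\in\{0,\pm1\}$. If $\delta_s=\pm1$, then $a$ contains $M_s^{\pm}$ and $b$ contains $M_s^{\mp}$. In all remaining columns $a$ and $b$ agree. Hence $\theta(a-b)=b^{-1}a$.

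Now let $x=\sum\lambda_vv\in\sat F$. The vertices fall into the classes $\{r_i=1\}$, and the sum of the $\lambda_v$ over the $i$th class is $r_i(x)$. This is $1$ for one class and $0$ for the others. Choose a vertex $v_0$ in the former. Then $x-v_0$ is a sum of differences $a-b$ of vertices from a common class. So $v_0^{-1}x=\theta(x-v_0)$ is a product of elements $b^{-1}a\in G$, and $x\in G\cap\aff F$.
\end{proof}

\subsection{Centrally symmetric faces and free sums}

\begin{theorem}\label{cs}
A centrally symmetric polytope is realizable if and only if it is a saturated $0/1$-polytope.
\end{theorem}

\begin{proof}
A non-constant Boolean function has value $1/2$ at the center. So Proposition~\ref{cycles} applies with $k=1$. The converse follows from Theorem~\ref{abelian}.
\end{proof}

This yields Conjecture~5.6 of \cite{BHNP09}.

\begin{corollary}
The free sum of two centrally symmetric realizable polytopes is realizable.
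\end{corollary}

\begin{proof}
Let $P_1$ and $P_2$ have positive dimension and center $0$, and put $P=\conv(P_1\times\{0\}\cup\{0\}\times P_2)$. Let $\phi$ and $\psi$ range over the linear functions with values $\pm1$ at the vertices of $P_1$ and $P_2$, respectively. The functions $(1+\phi\pm\psi)/2$ are Boolean on $P$ and separate points, so $P$ is a $0/1$-polytope.

Let $(y,z)=(\sum\lambda_vv,\sum\mu_ww)\in\sat P$, with integer coefficients of total sum $1$. By symmetry let $\sum\lambda_v$ be odd. Then $\phi(y)$ is odd and $|\phi(y)\pm\psi(z)|=1$ for both signs. So $\psi(z)=0$ and $|\phi(y)|=1$ for all $\phi,\psi$. In particular $z=0$. Adding a multiple of $v+(-v)$, we can arrange $\sum\lambda_v=1$. Thus $y\in\sat P_1$, and $y$ is a vertex by Theorem~\ref{cs}. Hence $P$ is saturated.
\end{proof}

\begin{example}
The hypersimplex $\conv\{x\in\{0,1\}^6:\sum x_i=3\}$ is centrally symmetric, and it is realizable by Theorem~\ref{abelian}. It is not a product, because all its $2$-faces are triangles. In a free sum, vertices of different summands are adjacent. Here, however, the graph of non-adjacent pairs is connected: two adjacent vertices $v,w$ are both non-adjacent to the vertex opposite to $v$. So it is not a free sum either. This answers \cite[Question~5.5]{BHNP09}.
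\end{example}

\subsection{Wedges}
Let $F'$ be a proper face of a polytope $F$, cut out by an affine function $f\ge0$. The \emph{wedge} of $F$ over $F'$ is $\{(x,t):x\in F,\ 0\le t\le f(x)\}$. Its combinatorial type depends only on that of the pair $(F,F')$.

\begin{theorem}\label{wedge}
The wedge of $F$ over $F'$ is combinatorially realizable if and only if some realizable polytope combinatorially equivalent to $F$ has a Boolean function cutting out the face that corresponds to $F'$.
\end{theorem}

\begin{proof}
Let $F$ be a face of $P(G)$, and let $f$ be Boolean. Multiply $G$ by a disjoint $3$-cycle. We get a face $F\times\Delta$, where $\Delta$ is a triangle with barycentric coordinates $y_0,y_1,y_2$. Its vertices satisfying $y_1+y_2=f(x)$ span a copy of the wedge, with $t=y_2$. Now apply Theorem~\ref{sections}.

Conversely, take a realizable polytope combinatorially equivalent to the wedge. It has facets $F^-$ and $F^+$ of the type of $F$, and each vertex $u\notin F'$ gives two vertices $u^\pm\in F^\pm$. An edge $uw$ disjoint from $F'$ gives a quadrilateral face, so $u^+-u^-=w^+-w^-$. The graph induced on the vertices outside $F'$ is connected, as one sees by following edges along which $f$ increases. So $u^+-u^-$ does not depend on $u$. An affine function cutting out $F^+$ therefore takes the same non-zero value at all $u^-$. After scaling, it is the required Boolean function on $F^-$.
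\end{proof}

Conjecture~5.7 of \cite{BHNP09} proposes the condition that the vertices outside $F'$ form a face. By Theorem~\ref{wedge} this is necessary. It is not sufficient.

\begin{example}
The polytope $B_3$ is the free sum of two triangles $a_1a_2a_3$ and $b_1b_2b_3$. It has the complementary faces $F'=a_1a_2b_1$ and $a_3b_2b_3$. Any polytope of this type has an affine dependence $\sum\alpha_ia_i=\sum\beta_jb_j$ with positive coefficients. A Boolean function cutting out $F'$ forces $\alpha_1+\alpha_2=\beta_1$. If the polytope is realizable, Lemma~\ref{flip}(2) gives a Boolean function that is $0$ on the edge $a_1a_3$ and $1$ at $b_1$. This forces $\beta_1\le\alpha_2$, a contradiction. So the wedge of $B_3$ over $F'$ is not combinatorially realizable.
\end{example}

\section{Classification in dimensions four, five and six}\label{sec:classification}

\subsection{Permutation polytopes of dimension five}
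We say that $G$ \emph{splits} if $G=H_1\times H_2$ with $H_i\ne\{e\}$, and each character in $X(G)$ is trivial on one factor. Then $G$ is effectively equivalent to a product of two groups with disjoint supports.

\begin{theorem}\label{groups}
Up to effective equivalence there are exactly $17$ permutation groups $G$ with $\dim P(G)=5$. Seven are listed in Table~\ref{table}. Eight are the products of $\gen{(12)}$ with the groups of dimension four in \cite[Table~1]{BHNP09}. The last two are the products of $\gen{(123)}$ with the regular groups of order four. The polytopes have $11$ combinatorial types.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$P(G)$ & Abstract group & Permutation group\\\hline\hline
$5$-simplex & $\Z/6\Z$ & $\gen{(123456)}$\\
$5$-simplex & $S_3$ & $\gen{(123)(456),(14)(26)(35)}$\\
join of two squares & $\Z/4\Z\times\Z/2\Z$ & $\gen{(1234)(5678),(57)(68)}$\\
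join of two squares & $\Z/4\Z\times\Z/2\Z$ & $\gen{(1234)(78),(56)(78)}$\\
join of two squares & $(\Z/2\Z)^3$ & $\gen{(12)(34),(56)(78),(13)(24)(57)(68)}$\\
join of two squares & dihedral, order $8$ & $\gen{(1234),(13)}$\\
$5$-demicube & $(\Z/2\Z)^4$ & $A_{10}\cap\gen{(12),(34),\dots,(9\;10)}$
\end{tabular}
\medskip
\caption{The groups of dimension five that do not split}\label{table}
\end{table}

\begin{proof}
By \cite[Theorem~4.1]{BHNP09}, the groups that split are the ten stated products. They give eight combinatorial types. Assume from now on that $G$ does not split.

Let $G$ be abelian. By Theorem~\ref{GP}, $X=X(G)$ has six elements. It is a union of subgroups and generates the character group, which we write additively. An element of order $6$ in $X$ gives row~1. Otherwise all elements of $X$ have prime power order. Not all five non-zero elements have odd order, and $G$ does not split, so $G$ is a $2$-group. There are three cases.
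\begin{enumerate}
\item $X$ contains two cyclic groups of order four. Then $X=\gen a\cup\gen b$ with $2a=2b$. This is row~3.
\item $X$ contains exactly one such group. Then $X=\gen a\cup\{b,c\}$ with involutions $b,c$. As $G$ does not split, $c=b+2a$. This is row~4.
\item $X\setminus\{0\}$ consists of five vectors over $\mathbb F_2$, each in the span of the others. In rank three they form the complement of two points in the Fano plane, which is row~5. In rank four their only relation is that their sum vanishes, which is row~7.
\end{enumerate}

Let $G$ be non-abelian. Then $X(G)=\{1,\epsilon,\chi\}$, where $\epsilon$ is a real linear character and $\chi(1)=2$. Some orbit has character $1+a\epsilon+b\chi$ with $a\le1$ and $b\in\{1,2\}$. If $a=1$, then $G$ is effectively equivalent to the group induced on this orbit.
\begin{enumerate}
\item If $b=2$, a point stabilizer acts trivially on the orbit. The induced group is regular and non-abelian of order $5$ or $6$. So $a=1$ and we get row~2.
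\item If $a=b=1$, the induced group is non-abelian and transitive of degree four, but not $2$-transitive. This is row~6.
\item If $a=0$ and $b=1$, the induced group is $S_3$, and $G$ embeds in $S_3\times\{\pm1\}$ by means of $\epsilon$. As $G$ does not split, $G\cong S_3$ and $\epsilon$ is the sign. This is row~2 again.
\end{enumerate}

In rows 3--6, two involutions with disjoint supports generate a subgroup of index two. Its cosets are two parallelograms spanning a $5$-dimensional space, so $P(G)$ is their join. Rows 3 and 4 are inequivalent, since they have four and two constituents of order four, respectively.
\end{proof}

Rows 3 and 4 are isomorphic groups with affinely equivalent polytopes that are not effectively equivalent. The first such pair was found in \cite{BG13}, in dimension $14$. By \cite[Theorem~4.1]{BHNP09}, five is the smallest possible dimension.

\subsection{Faces of dimension at most five}

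\begin{theorem}\label{five}
A polytope of dimension $\le5$ is realizable if and only if it is a saturated $0/1$-polytope.
\end{theorem}

\begin{proof}
One direction is contained in Theorem~\ref{abelian}. For the other, let $F$ be a face of $P(G)$ with $\dim F\le5$, and assume that $x\in\sat F$ is not a vertex.

\smallskip\emph{Step 1: two partitions of the vertex set.}
By Proposition~\ref{cycles} with $k=1$, there are three non-constant Boolean functions with sum at most $1$. Enlarging the third, we get non-zero Boolean functions $r_1,r_2,r_3$ with sum $1$. Let $R$ be their span. A second application of the proposition gives Boolean functions $f_1,f_2,f_3\notin R$ with sum at most $1$.

These are not all proportional modulo $R$. Otherwise, on a class of vertices $\{r_i=1\}$ where $f_1$ is not constant, each of them would equal $f_1$ or $1-f_1$. Two would agree there, and the sum would reach $2$. So two of them, say $c_1$ and $c_2$, are linearly independent modulo $R$. Put $c_3=1-c_1-c_2$. Each point of $\sat F$ lies in exactly one \emph{cell} $\{r_i=c_j=1\}$.

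The cell of $x$ contains a vertex $v$, since otherwise $r_i+c_j$ would be a Boolean function with value $2$ at $x$. Put $\tau=x-v$. The $\vec r_i$ and $\vec c_j$ span a $4$-dimensional space and $\dim F\le5$, so their common kernel is $\R\tau$. Every Boolean function $f$ has $\vec f(\tau)\in\{0,\pm1\}$. Fix a Boolean function $h$ with $\vec h(\tau)=1$; then $h(v)=0$. Since $v+\tau$ is not a vertex, Lemma~\ref{flip}(1) shows that
\begin{equation}\label{notau}
\text{no two vertices of $F$ differ by $\tau$.}
\end{equation}

\emph{Step 2: a bipartite graph.}
Two distinct vertices in one cell would differ by a multiple of $\tau$, and hence by $\pm\tau$, as $h$ is Boolean. So each cell contains at most one vertex. We regard the vertices of $F$ as the edges of a subgraph $\Gamma$ of $K_{3,3}$, with nodes $r_1,r_2,r_3$ and $c_1,c_2,c_3$.

For a cycle $Z$ of $\Gamma$, the alternating sum of its edges is killed by all $\vec r_i$ and $\vec c_j$. So it equals $h(Z)\tau$, where the integer $h(Z)$, defined up to sign, is the alternating sum of the values of $h$. Now $\tau$ is an integral combination of vertices whose coefficients add up to zero at every node. It is therefore an integral combination of alternating sums over cycles. Hence
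\begin{equation}\label{gcd}
\gcd\{h(Z):Z\text{ a cycle of }\Gamma\}=1.
\end{equation}

\emph{Step 3: directed cycles.}
Direct an edge $w$ from its $r$-node to its $c$-node if $h(w)=0$, and the other way if $h(w)=1$. Put $w^*=w+\tau$ in the first case and $w^*=w-\tau$ in the second.

On a directed cycle of length $2l$ the values of $h$ alternate, so $h(Z)=\pm l$. Any Boolean $f$ with $\vec f(\tau)=1$ has the same alternating sum, and so agrees with $h$ on this cycle. It follows that
\begin{equation}\label{frozen}
w^*\in\sat F\quad\text{whenever $w$ lies on a directed cycle.}
\end{equation}

We claim that $v$ lies on a directed cycle. If not, the set $S$ of nodes reachable from the head of $v$ does not contain its tail. No edge leaves $S$. The function
\[
f=h+\sum_{c_j\in S}c_j-\sum_{r_i\in S}r_i
\]
equals $1-h$ on the edges entering $S$, and $h$ on all other edges. So $f$ is Boolean. But $f(v)=1$ and $\vec f(\tau)=1$ give $f(x)=2$, a contradiction. Let $Z$ be a directed cycle through $v$.

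\smallskip\emph{Step 4: an odd quadrangle.}
Since $|h(Z)|\in\{2,3\}$, by \eqref{gcd} the graph $\Gamma$ has a cycle other than $Z$. So every $6$-cycle of $\Gamma$ has a chord, which splits it into two $4$-cycles. By \eqref{gcd} again, $h(Z')$ is odd for some $4$-cycle $Z'$.

Thus $h$ takes the same value on exactly three edges of $Z'$. Label the edges cyclically as $w_1,\dots,w_4$, with $w_2$ the exceptional one. Then $w_1,w_2,w_3$ form a directed path, and $w_4$ is directed from the start of this path to its end. Taking the alternating sum over $Z'$, we get
\[
w_1^*=w_2-w_3+w_4,\qquad w_2^*=w_1-w_4+w_3,\qquad w_3^*=w_2-w_1+w_4.
\]
In $K_{3,3}$, a $4$-cycle shares an edge with every cycle. So some $w_i$ lies on $Z$. If this is $w_4$, replacing it by the path yields a closed directed walk. In any case, some $w_i$ with $i\le3$ lies on a directed cycle. By \eqref{frozen} and Lemma~\ref{flip}(1), $w_i^*$ is a vertex. This contradicts \eqref{notau}.
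\end{proof}

\subsection{The list of four-dimensional faces}
By \cite[Theorem~4.3]{BHNP09}, a $4$-dimensional face has one of $21$ combinatorial types, and $19$ of these occur. The other two have vertices $v_0,v_1,\dots$ and the following facets, written by their indices.
\begin{align*}
Q_1:\ &01234,\ 12345,\ 0125,\ 1356,\ 0136,\ 0156,\ 0256,\ 2456,\ 0246,\ 3456,\ 0346;\\
Q_2:\ &012345,\ 2456,\ 1356,\ 1256,\ 0126,\ 0137,\ 0247,\ 0347,\ 3457,\\
&0167,\ 0267,\ 2467,\ 1367,\ 3567,\ 4567.
\end{align*}
We prove Conjecture~4.4 of \cite{BHNP09}.

\begin{theorem}\label{four}
Neither $Q_1$ nor $Q_2$ is combinatorially realizable. Hence the $4$-dimensional faces of permutation polytopes have exactly $19$ combinatorial types.
\end{theorem}

\begin{proof}
Suppose a realizable polytope has type $Q_1$. The first two facets meet in a quadrilateral with diagonals $14$ and $23$, so $v_1+v_4=v_2+v_3$. The six vertices other than $v_4$ are affinely dependent:
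\begin{equation}\label{dep}
\alpha v_0+\beta v_5-\gamma v_6=sv_1+p(v_2-v_1)+q(v_3-v_1),\qquad s=\alpha+\beta-\gamma,
\end{equation}
where $\alpha,\beta,\gamma$ are not all zero. We apply to \eqref{dep} non-negative affine functions cutting out facets. The facets $01234$ and $12345$ show that $\alpha,\beta,\gamma$ have the same sign, say positive. The facets $0125$, $1356$ and $2456$ then give $q<0$, $p>0$ and $p<s$, respectively. Exchanging $v_0$ and $v_5$ if necessary, we assume $\alpha\ge\beta$.

Take a Boolean function $f$ with $f(v_1)=0$ and $f(v_2)=1$. Then $f(v_3)=0$, because $f(v_4)\le1$. So $p=\alpha f(v_0)+\beta f(v_5)-\gamma f(v_6)$. If $\alpha\le\gamma$, then $s\le\beta\le\alpha$, and none of the eight possible values of the right side lies strictly between $0$ and $s$. Hence $\alpha>\gamma$.

By Lemma~\ref{flip}(2), some Boolean function is $0$ on the edge $v_1v_2$ and $1$ at $v_0$. Applied to \eqref{dep}, it gives at least $\alpha-\gamma>0$ on the left and at most $0$ on the right. This is a contradiction.

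Now suppose a realizable polytope has type $Q_2$. The facet $O=012345$ is an octahedron, and $v_0+v_5=v_1+v_4=v_2+v_3$ by Theorem~\ref{GP}. Let $T$ be a triangle of $O$. Apply Lemma~\ref{flip}(2) to an edge of $T$ and the vertex opposite to the third vertex of $T$, and take the complement. We get a Boolean function $f_T$ that is $1$ on $T$ and $0$ on the opposite triangle $T'$.

Let $T$ be one of $245$, $135$, $125$, $012$. The facets other than $O$ that contain $T$ and $T'$ are $T\cup\{6\}$ and $T'\cup\{7\}$, respectively. Since $f_T=1$ and $f_T=0$ define faces, $f_T(v_7)=0$ and $f_T(v_6)=1$. So
\[
f_{245}+f_{135}+f_{012}-f_{125}-1
\]
vanishes on $O$, and has the values $1$ at $v_6$ and $-1$ at $v_7$. This is impossible, as $O$ is a facet.
\end{proof}

\subsection{A six-dimensional exception}
Label the elements of $S_3$ by
\[
u_1=(123),\quad u_2=(132),\quad u_3=(23),\quad w_1=(12),\quad w_2=(13),\quad w_3=e.
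\]
Their only affine dependence is $u_1+u_2-u_3=w_1+w_2-w_3$. Let $E\subseteq B_3\times[0,1]^2$ be the convex hull of the two triangular prisms
\[
U=\conv\{(u_i,0,0),(u_i,1,1)\}_{i},\qquad W=\conv\{(w_i,0,1),(w_i,1,0)\}_{i}.
\]
Both are faces of $E$. Their affine hulls meet only in $o=(u_1+u_2-u_3,\frac12,\frac12)$, so $\dim E=6$.

\begin{theorem}\label{six}
For $d\ge6$, the polytope $E\times[0,1]^{d-6}$ is realizable, but it is not combinatorially equivalent to a face of $P(G)$ for any abelian $G$.
\end{theorem}

\begin{proof}
It suffices to treat $d=6$. The polytope of $S_3\times\gen{(45),(67),(89)}$ is $B_3\times[0,1]^3$, with coordinates $(g,y_1,y_2,y_3)$. The elements of $S_3$ fixing $1$ are $u_3$ and $w_3$. So the even permutations in this group that satisfy $y_3=g_{11}$ span a copy of $E$. Thus $E$ is realizable by Theorem~\ref{sections}.

Let $F$ be any realizable polytope combinatorially equivalent to $E$. By Theorem~\ref{abelian}, it remains to show that $F$ is not saturated. We first prove that $F$ is affinely equivalent to $E$.

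\smallskip\emph{The linear relation.}
Denote the two prisms in $F$ again by $U$ and $W$, and their vertices by $u_i^0,u_i^1$ and $w_i^0,w_i^1$. Their quadrilaterals are parallelograms, so $\alpha=u_i^1-u_i^0$ and $\beta=w_i^1-w_i^0$ do not depend on $i$. On $U$, let $\xi_i$ be the Boolean function equal to $1$ exactly at $u_i^0,u_i^1$, and let $\eta$ be the one equal to $1$ exactly at $u_1^1,u_2^1,u_3^1$. The Boolean functions on $U$ are $\eta$, $1-\eta$, and the sums of distinct $\xi_i$. Define $\xi_i'$ and $\eta'$ on $W$ in the same way.

The affine functions on $F$ form a $7$-dimensional subspace of the $8$-dimensional space of pairs of affine functions on $U$ and $W$. It is given by one non-trivial linear equation $\ell(f|_U)=\ell'(f|_W)$. Put
\[
p_i=\ell(\xi_i),\qquad s=\ell(\eta),\qquad q_i=\ell'(\xi_i'),\qquad t=\ell'(\eta').
\]
For $E$ itself, $\ell$ and $\ell'$ are evaluation at $o$, so $p=q=(1,1,-1)$ and $s=t=\frac12$.

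\smallskip\emph{Signs.}
Let $\phi\in\{\xi_1,\xi_2,\eta,1-\eta\}$ and $\psi\in\{\xi_1',\xi_2',\eta',1-\eta'\}$. On $E$, some affine function restricts to positive multiples of $\phi$ and $\psi$. It cuts out a face, and a function cutting out the corresponding face of $F$ has the same property. So these eight numbers $\ell(\phi)$, $\ell'(\psi)$ all have the same sign. They are not all zero, since the eight functions span. After scaling, $\ell(1)=\ell'(1)=1$, and
\[
p_1,p_2,q_1,q_2>0,\qquad 0<s,t<1.
\]
Likewise, the face of $E$ cut out by the pair $(\xi_1+\xi_3,0)$ shows that $p_3<0$. By symmetry $q_3<0$.

\smallskip\emph{Values.}
The smallest face containing $u_1^0$ and $u_2^1$ is the quadrilateral $\{\xi_3=0\}$ of $U$. By Lemma~\ref{flip}(2), for each vertex outside it there is a Boolean function on $F$ that is $1$ at this vertex and $0$ on the quadrilateral.

For the vertex $u_3^0$, this function restricts to $\xi_3$ on $U$. Since $\ell'\ge q_3$ on Boolean functions, we get $p_3\ge q_3$. By symmetry $p_3=q_3$.

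For the vertex $w_1^0$, the function restricts to $0$ or $\xi_3$ on $U$, so the value of $\ell'$ on it is $0$ or $p_3$. The only Boolean function on $W$ that is $1$ at $w_1^0$ and can have $\ell'\le0$ is $\xi_1'+\xi_3'$. As $q_1+q_3>p_3$, we get $q_1+q_3=0$, that is, $q_2=1$. By symmetry $p=q=(1,1,-1)$.

So $\ell$ and $\ell'$ are integral on sums of the $\xi_i$ and $\xi_i'$, but not on $\eta$, $1-\eta$, $\eta'$, $1-\eta'$. Therefore a Boolean function $f$ on $F$ is of one of two kinds. Either $\vec f(\alpha)=\vec f(\beta)=0$, or $f|_U\in\{\eta,1-\eta\}$ and $f|_W\in\{\eta',1-\eta'\}$. We have $\alpha\ne\pm\beta$, since there is only one equation. A Boolean function with $\vec f(\alpha+\beta)\ne0$ gives $s=t$, and one with $\vec f(\alpha-\beta)\ne0$ gives $s=1-t$. Hence $s=t=\frac12$, and $F$ is affinely equivalent to $E$.

\smallskip\emph{A missing point.}
On $E$, the Boolean functions of the first kind depend only on the coordinate in $B_3$. Those of the second kind are $y_1$, $y_2$, $1-y_1$ and $1-y_2$. All of them take values in $\{0,1\}$ at
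\[
(u_1,1,0)=(w_1,1,0)+(w_2,1,0)-(w_3,1,0)+(u_3,0,0)-(u_2,0,0).
\]
This point of $\sat E$ is not a vertex.
\end{proof}

\section{The embedding conjectures}\label{sec:embedding}

Conjecture~5.1 of \cite{BHNP09} asserts that a $d$-dimensional permutation polytope is combinatorially equivalent to $P(G)$ for some $G\le S_{2d}$. Their Conjecture~5.2 would imply this. Both are false.

\begin{theorem}\label{embedding}
Let $p_1,\dots,p_t$ be distinct primes and let $r_1,\dots,r_t\ge2$. There is an abelian permutation group $K$ with
\[
1+\dim P(K)=\prod\nolimits_s\bigl(1+r_s(p_s-1)\bigr)
\]
such that $n\ge\prod_sr_sp_s$ for every $G\le S_n$ with $P(G)$ combinatorially equivalent to $P(K)$.
\end{theorem}

\begin{proof}
Let $K=K_1\times\dots\times K_t$ with blocks $K_s=(\Z/p_s\Z)^{r_s}$. For each tuple $(j_1,\dots,j_t)$ with $1\le j_s\le r_s$, take one orbit $\prod_s\Z/p_s\Z$, on which $k\in K$ acts by adding $(k_{1,j_1},\dots,k_{t,j_t})$. Then $X(K)$ consists of the characters that involve at most one coordinate from each block. This gives the dimension. Each $K_s$ spans a face, which is a product of $r_s$ simplices with $p_s$ vertices each.

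A subelement of $k$ that lies in $K$ agrees on each orbit with $k$ or with the identity. So it keeps some coordinates of $k$ and replaces the others by zero. Two non-zero coordinates from different blocks act on a common orbit, so both are kept or both are dropped. Hence $k$ has only the two trivial subelements in $K$, unless it lies in a single block. In that case it has $2^w$, where $w$ is its number of non-zero coordinates.

By Theorem~\ref{GP} and since $r_s\ge2$, the edges of $P(K)$ lying in quadrilateral faces are therefore the pairs that differ in exactly one coordinate. In the graph formed by these edges, each edge lies in a unique maximal clique. If this clique has size $p_s$, give the edge the color $s$. This colored graph depends only on the combinatorial type, and $K_s$ is the component of the identity in color $s$.

Now transfer the colored graph to $P(G)$, with identity corresponding to identity. Left and right multiplications preserve colors. So the component $G_s$ of $e$ in color $s$ is a normal subgroup of order $p_s^{r_s}$, and $G=\prod_sG_s$. By Theorem~\ref{product}, $G_s$ is a product of subgroups $H_{s,1},\dots,H_{s,r_s}$ of order $p_s$ with disjoint supports. In particular $G$ is abelian.

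On an orbit of $G$, every element acts trivially or without fixed points. So for each $s$, at most one $H_{s,j}$ acts non-trivially on it. Thus a character in $X(G)$ is non-trivial on at most one $H_{s,j}$ for each $s$. By the dimension formula, all such characters occur. Hence for every tuple $(j_1,\dots,j_t)$ there is an orbit on which exactly the groups $H_{s,j_s}$ act non-trivially. These $\prod_sr_s$ orbits are distinct and have length $\prod_sp_s$.
\end{proof}

For $(p_1,p_2)=(2,3)$ and $(r_1,r_2)=(5,2)$ we get $d=29$ and $n\ge60>2d$. In fact no linear bound holds. Let $\gamma$ denote Euler's constant.

\begin{corollary}
An abelian permutation group whose polytope has dimension $d$ is effectively equivalent to one of degree at most
\[
(\exp(\gamma)+o(1))\,d\log\log d\qquad(d\to\infty).
\]
The constant is optimal, even if all groups with a combinatorially equivalent polytope are allowed.
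\end{corollary}

\begin{proof}
For each maximal cyclic subgroup $C$ of the character group contained in $X(G)$, take the orbit of length $|C|\le d+1$ whose constituents are the elements of $C$. Distinct $C$ have distinct generators, so $\sum_C\varphi(|C|)\le d$, where $\varphi$ is Euler's function. The upper bound follows from $\limsup m/(\varphi(m)\log\log m)=\exp(\gamma)$, see \cite[Theorem~328]{HW}.

For optimality, apply Theorem~\ref{embedding} to the first $t$ primes with all $r_s=t$. Then $\log\log d\sim\log p_t$. By Mertens' theorem \cite[Theorem~429]{HW},
\[
\frac{n}{d+1}\ \ge\ \prod_s\frac{p_s}{p_s-1}\cdot\prod_s\Bigl(1+\frac1{t(p_s-1)}\Bigr)^{-1}\ \sim\ \exp(\gamma)\log p_t.\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Faces}
Theorem~\ref{five} reduces the list of $5$-dimensional faces to a finite test on each $0/1$-polytope in Aichholzer's enumeration \cite{Aic00}. We have not carried out this computation. From dimension six on, saturation is sufficient but not necessary, and we have no effective criterion for general faces.

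\begin{question}
Is it decidable whether a given $0/1$-polytope is realizable? Which realizable $6$-polytopes are not saturated?
\end{question}

\subsection{Permutation polytopes}
If $\dim P(G)=d$, each orbit has length at most $d+1$ by Theorem~\ref{GP}, and $d$ orbits suffice to cover $X(G)$. So degree $d(d+1)$ is always enough.

\begin{question}
What is the optimal bound on the degree for non-abelian groups?
\end{question}

\end{document}
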